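\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Si}{\Sigma}
\newcommand{\RP}{\mathbb R^+}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ME}{\mathcal E}
\newcommand{\MW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\MH}{\mathcal H}
\newcommand{\MK}{\mathcal K}
\newcommand{\MP}{\mathcal P}
\newcommand{\bD}{\mathbf D}
\newcommand{\DD}{\mathbb D}
\newcommand{\hU}{\widehat U}
\newcommand{\tS}{\widetilde S}
\newcommand{\tSi}{\widetilde\Sigma}
\newcommand{\av}[1]{\langle #1\rangle}
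\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[Extended Bogomolny equations with no condition at infinity]{The Extended Bogomolny Equations with No Condition at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $SU(n)$ extended Bogomolny equations on $\Si\times\RP$, where $\Si$ is a closed surface of any genus, with the generalized Nahm pole boundary condition and no prescribed limit at infinity. Solutions of subexponential growth correspond to Higgs bundles equipped with a line subbundle and a weighted filtration whose quotients are semistable of nondecreasing slope. Solutions with a flat limit correspond to semistable Higgs bundles, which removes the stability hypothesis from the Kobayashi--Hitchin correspondence of He and Mazzeo. When the spectral curve is reduced and irreducible, we parametrize all solutions, of any growth, by harmonic functions. For $SU(2)$ we describe all solutions for every spectral curve.
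\end{abstract}
\maketitle

\section{Introduction}

Witten \cite{W} has conjectured that the Jones polynomial of a knot in a three-manifold counts solutions of the Kapustin--Witten equations \cite{KW} on the product of that manifold with a half-line. The knot enters through the generalized Nahm pole boundary condition, whose elliptic theory is developed in \cite{MW1,MW2}. Gaiotto and Witten \cite{GW} approached this count by stretching the three-manifold along a closed surface $\Si$. The knot then becomes a finite set of points of $\Si$, and the equations reduce to the extended Bogomolny equations on $\Si\times\RP_y$:
\begin{equation}\label{EBE}
F_A-\phi\wedge\phi=\star d_A\phi_1,\qquad d_A\phi+\star[\phi,\phi_1]=0,\qquad d_A^*\phi=0.
\end{equation}
Here $A$ is an $SU(n)$ connection with $n\geq2$, $\phi_1$ is an adjoint-valued function, and $\phi$ is an adjoint-valued $1$-form, which we require to have no $dy$ component. The surface $\Si$ is connected, has any genus, and is scaled to have area $2\pi$.

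A solution with the generalized Nahm pole boundary condition determines an $SL(n,\mathbb C)$ Higgs bundle $(\ME,\vp)$ and a line subbundle $L$ such that $L,\vp L,\dots,\vp^{n-1}L$ span the generic fibre. We call such a triple $(\ME,\vp,L)$ \emph{effective}. It determines the positions and charges of the knots. Gaiotto and Witten predicted that solutions can be recovered from holomorphic data of this kind. He and Mazzeo \cite{HM1} proved this for $n=2$ and $SL(2,\mathbb R)$ limits at infinity, with a partial result in the presence of knots. In \cite{HM2} they showed, for every $n$, that solutions converging to an \emph{irreducible} flat connection correspond to effective triples with $(\ME,\vp)$ \emph{stable}. The resulting moduli spaces are studied in \cite{Di,DDX}. Solutions in which $\phi_1$ has a nonzero limit are said in \cite{GW} to have real symmetry breaking; Sun \cite{Su} constructed such solutions on $\mathbb C\times\RP$.

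In this paper we assume neither stability nor convergence. The behaviour at infinity is then described by one further piece of holomorphic data.

\begin{definition}\label{adm}
An \emph{admissible filtration} $\MW$ of a Higgs bundle consists of $\vp$-invariant subbundles $0=W_0\subsetneq\dots\subsetneq W_m=\ME$ and real numbers $c_1,\dots,c_m$ with the following properties. Each $Q_j=W_j/W_{j-1}$ is a semistable Higgs bundle, of slope $\mu_j$ say, and the \emph{weights} $(\mu_j,c_j)$ satisfy
\[
(\mu_1,c_1)<\dots<(\mu_m,c_m)
\]
in the lexicographic order. We call $\MW$ \emph{normalized} if $\sum c_j\rk Q_j=0$.
\end{definition}

The slopes are ordered in the opposite way to those of the Harder--Narasimhan filtration. A solution is \emph{subexponential} if $\sup_\Si|\phi_1|=O(e^{\delta y})$ as $y\to\infty$ for every $\delta>0$. It \emph{has a flat limit} if $\phi_1\to0$ and $A+i\phi$ converges on the slabs $\Si\times[y,y+1]$, smoothly and modulo gauge, to a flat connection. Our main result is the following.

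\begin{theorem}\label{main}
Consider solutions of \eqref{EBE} with the generalized Nahm pole boundary condition, up to gauge equivalence.

(i) The subexponential solutions are in bijection with the isomorphism classes of quadruples $(\ME,\vp,L,\MW)$, where $(\ME,\vp,L)$ is an effective triple and $\MW$ is a normalized admissible filtration. A section which is parallel for $\nabla_y-i\phi_1$ and lies in $W_j\setminus W_{j-1}$ satisfies
\begin{equation}\label{rates}
\log|s|^2=\mu_jy^2+c_jy+O(\log y)\quad\text{as }y\to\infty.
\end{equation}

(ii) Every subexponential solution has $|\phi_1|=O(y)$ as $y\to\infty$. The field $\phi_1$ is bounded at infinity if and only if all $\mu_j$ vanish.

(iii) A subexponential solution has a flat limit if and only if $m=1$. Hence solutions with a flat limit are in bijection with effective triples for which $(\ME,\vp)$ is semistable. The limit is the flat connection of the associated polystable Higgs bundle $\gr(\ME,\vp)$.
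\end{theorem}

The correspondence of \cite{HM2} is the stable case of (iii). It is natural to ask whether the growth hypothesis in (i) holds automatically. It does not, and our second theorem describes the additional solutions.

Let $S$ be the spectral curve of $(\ME,\vp)$. When $S$ is reduced, let $\rho:\tS\to\Si$ be its normalization, with the pulled-back metric. Let $\MH_0$ be the space of continuous harmonic functions $v$ on $\tS\times[0,\infty)$ which vanish at $y=0$, have mean zero on each component of each slice, and have fibrewise sum $\rho_*v=0$. This space is infinite dimensional.

\begin{theorem}\label{main2}
Fix an effective triple, and let $\MM$ be the set of gauge equivalence classes of all solutions with this triple, with no condition at infinity.

(i) If $\vp$ is nilpotent, every element of $\MM$ is subexponential.

(ii) If $S$ is reduced, there is a natural surjection $\MM\to\MH_0$ whose fibre over $0$ is the set of subexponential solutions.

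(iii) If $S$ is reduced and irreducible, this map is a bijection. If $n=2$ and $S$ is reduced and reducible, each fibre carries a total order for which it is isomorphic to $\mathbb R$.
\end{theorem}

These theorems account for every solution when $n=2$, and for every solution with a reduced irreducible spectral curve or a nilpotent Higgs field when $n\geq3$. In the remaining cases with $n\geq3$, we classify the subexponential solutions but not the others. We do not treat other gauge groups or the twisted equations.

\begin{example}
Let $\Si$ have genus $g$, let $\ME=K_\Si^{1/2}\oplus K_\Si^{-1/2}$ and $L=K_\Si^{1/2}$, and let $\vp$ be the standard nilpotent Higgs field. There are no knots, and the only invariant line is $K_\Si^{-1/2}$, of degree $1-g$. If $g=0$, there is no solution at all. If $g=1$, the solutions form a closed half-line. If $g\geq2$, they consist of the solution found in \cite{HM1} and a line of solutions in which $\phi_1$ grows linearly.
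\end{example}

Several tools are borrowed. Existence is proved by exhaustion under a scalar barrier, following \cite{Do,NR}, and uniqueness uses the subharmonicity of the distance between metrics, as in \cite{HM1}. Our bound for $\vp$ is a form of Simpson's main estimate \cite{Si2}. Subbundles of decaying parallel sections go back to Hitchin's work on monopoles \cite{Hi1}, and filtered objects describe the ends of doubly periodic monopoles in \cite{Mo}. The main new step, in Sections 5 and 6, is to determine the behaviour at infinity of a solution for which none has been prescribed.

\section{Preliminaries}

\subsection{Hermitian Geometry}

Write the metric as $g_0^2|dz|^2+dy^2$, with Laplacian $\Delta=4g_0^{-2}\pa_z\pa_{\bar z}+\pa_y^2$. The mean of a function $f$ over the slice at height $y$ is denoted by $\av f(y)$.

Put $\vp=\phi^{1,0}=\vp_z\,dz$ and $\xi=2i\phi_1$. We recall the holomorphic form of \eqref{EBE} from \cite{GW,HM1}. All but one of the equations say that $\nabla_{\bar z}$, $\vp_z$ and $\nabla_y-\frac12\xi$ commute. Sections annihilated by the last operator are called \emph{parallel}. They identify all the slices with one Higgs bundle $(\ME,\vp)$. The Hermitian metric becomes a family $H(y)$ of metrics on $\ME$ with $\det H=1$, and $\xi=H^{-1}\pa_yH$. The remaining equation is
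\begin{equation}\label{HE}
\Omega(H):=\MK(H)-\pa_y(H^{-1}\pa_yH)=0,\qquad
\MK(H)=4g_0^{-2}\big([\vp_z,\vp_z^*]-\pa_{\bar z}(H^{-1}\pa_zH)\big).
\end{equation}
Gauge equivalence classes of solutions are thus isomorphism classes of $(\ME,\vp,H)$.

For inductive purposes we also consider \eqref{HE} on Higgs bundles of any degree, with no condition on $\det H$. Any metric satisfying it is called a \emph{solution}, and it is \emph{unimodular} if $\det H=1$. For a metric $h$ independent of $y$ we have $\av{\Tr\MK(h)}=2\deg\ME$. A stable Higgs bundle of slope $\mu$ carries a metric with $\MK(h)=2\mu$ \cite{Hi2,Si1}.

Let $H$ be a solution and $V\subset\ME$ an invariant subbundle, with quotient $Q$, induced metrics $H_V,H_Q$ and orthogonal projection $\pi$. Set
\[
\DD w=\big(2g_0^{-1}\pa_{\bar z}w,\ 2g_0^{-1}[\vp_z,w],\ \pa_yw\big),\qquad B=\DD\pi.
\]
The components of $B$ take values in $\Hom(Q,V)$, and the last is $\pi\xi\pi^\perp$. The blocks of \eqref{HE} are the Gauss--Codazzi equations
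\begin{equation}\label{GC}
\Omega(H_V)=-BB^*,\qquad\Omega(H_Q)=B^*B,\qquad\DD^*B=0.
\end{equation}
Here $\DD^*$ is the formal adjoint on $\Hom(Q,V)$ for the induced metrics. Taking a trace, the function $u_V=\log\det(h_V^{-1}H_V)$ satisfies
\begin{equation}\label{CW}
\Delta u_V=\Tr\MK(h_V)+|B|^2.
\end{equation}

\subsection{The Distance Between Metrics}

Define
\[
d(H_1,H_2)=\sup_{s\neq0}\Big|\log\big(|s|^2_{H_2}/|s|^2_{H_1}\big)\Big|,
\]
where the supremum is taken over a fibre. Equation \eqref{HE} is the $S^1$-invariant Hermitian--Einstein equation for the pulled-back Higgs bundle on the K\"ahler surface $\Si\times\RP\times S^1$. We use three known facts about that equation.

(a) In the sense of distributions,
\begin{equation}\label{sub}
\Delta d(H_1,H_2)\geq-|\Omega(H_1)|-|\Omega(H_2)|.
\end{equation}
This is \cite[Lemma 3.1]{Si1} with $\log\Tr(H_1^{-1}H_2)$ in place of $d$ and with operator norms on the right. To obtain \eqref{sub}, apply it to the $k$th symmetric power, divide by $k$, let $k\to\infty$, and symmetrize.

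(b) On $\Si\times[a,b]$ there is a unique solution with given smooth boundary values; see \cite{Do}, and \cite[Theorem 5.1]{ZZZ} for Higgs bundles. It is unimodular if the boundary values are, since $\log\det H$ is then harmonic.

(c) For a solution $H$ and a smooth metric $H'$, a bound on $d(H,H')$ gives interior bounds on all derivatives of $H$. Indeed it bounds $[\vp,\vp^*]$, hence the mean curvature of $H$. The Bando--Siu estimate (\cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}) then gives interior $W^{2,p}$ bounds, and one bootstraps.

\subsection{Bochner Formulae}

For an adjoint-valued tensor $T$, put $\bD T=(\nabla_AT,[\phi,T],[\phi_1,T])$. Differentiating \eqref{EBE} gives the usual second order equations of the Kapustin--Witten system \cite{KW,MW1}:
\[
\bD^*\bD\phi_1=0,\qquad\bD^*\bD\phi=-\Ric(\phi),\qquad d_A^*F_A+\sum_{a=1}^3[\phi_a,\nabla_A\phi_a]=0.
\]
Here $\phi_2,\phi_3$ are the orthonormal components of $\phi$. Let $\xi_0$ be the trace-free part of $\xi$. Then
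\begin{equation}\label{B1}
\tfrac12\Delta|\xi_0|^2=|\bD\xi_0|^2,\qquad\tfrac12\Delta|\phi|^2=|\bD\phi|^2+\Ric(\phi,\phi).
\end{equation}
For a smooth convex function $F$ invariant under unitary conjugation, $\Delta F(\xi)$ is the Hessian of $F$ evaluated on $\bD\xi$. By approximation, $F(\xi)$ and $F(\xi_0)$ are subharmonic for every convex invariant $F$. This applies to the norm and to the sum of the $k$ largest eigenvalues.

Put $\eta=1+|\bD\phi|+|\bD\xi_0|$, and suppose $\phi$ is bounded. By \eqref{EBE}, the trace-free part of $F_A$ is $O(\eta)$. Commuting $\bD^*\bD$ with $\bD$ and using the three equations above gives
\[
|\bD^*\bD(\bD\xi_0)|\leq C\eta|\bD\xi_0|,\qquad|\bD^*\bD(\bD\phi)|\leq C\eta^2.
\]
By Kato's inequality,
\begin{equation}\label{B2}
\Delta\eta\geq-C\eta^2,\qquad\Delta|\bD\xi_0|\geq-C\eta|\bD\xi_0|.
\end{equation}

\begin{lemma}\label{KO}
Every solution on $\Si\times(a,b)$, $b\leq\infty$, satisfies
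\[
|\vp|^2\leq C\big(1+(y-a)^{-2}+(b-y)^{-2}\big),
\]
where $C$ does not depend on the solution or the interval. If the solution is continuous up to an endpoint, the corresponding term may be replaced by the maximum of $|\vp|^2$ on that slice.
\end{lemma}

\begin{proof}
A normal nilpotent matrix is zero. By homogeneity and compactness, $|X|^2\leq C(|[X,X^*]|+\lambda^2)$ for a matrix $X$ of spectral radius $\lambda$. The eigenvalues of $\vp$ do not depend on $H$, so \eqref{B1} gives $\Delta|\vp|^2\geq c|\vp|^4-C$. For a large enough constant, the stated bounds are supersolutions of this inequality, and the maximum principle applies.
\end{proof}

In particular, any solution on a half-line has $\phi$ bounded at infinity. Integrating \eqref{B1} against a cutoff, we also see that $\int_{\Si\times[y-2,y+2]}|\bD\phi|^2$ is bounded as $y\to\infty$.

\section{Boundary Conditions}

\subsection{Knot Singularities}

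Fix nonnegative integers $\mathbf k=(k_1,\dots,k_{n-1})$. On the trivial bundle over $\mathbb C$ with frame $f_1,\dots,f_n$, let $\vp_z^{\mathbf k}f_j=z^{k_j}f_{j+1}$, where $f_{n+1}=0$. The model solution on $\mathbb C\times\RP$ is due to Witten \cite{W} for $n=2$ and to Mikhaylov \cite{Mi} in general; see also \cite{HM2}. It is a unimodular metric $\diag(e^{U_1},\dots,e^{U_n})$ given by an explicit formula, from which we need only the following property. With $R^2=|z|^2+y^2$,
\begin{equation}\label{model}
e^{U_j}=y^{n+1-2j}a_j(z,y),
\end{equation}
where $a_j$ is homogeneous, smooth and positive on $\{y\geq0,\ R>0\}$, and $a_j/a_{j+1}$ has degree $2k_j$. Consequently
\begin{equation}\label{gapU}
C^{-1}yR^{k_j}\leq e^{(U_j-U_{j+1})/2}\leq CyR^{k_j}.
\end{equation}
For this metric \eqref{HE} reads $\Delta(U_1+\dots+U_j)=-4|z|^{2k_j}e^{U_{j+1}-U_j}$. Hence, for $z\neq0$,
\begin{equation}\label{lead}
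4y^2|z|^{2k_j}e^{U_{j+1}-U_j}\to j(n-j)\quad\text{as }y\to0.
\end{equation}

At each $p\in\Si$ fix a holomorphic coordinate centred at $p$. To account for the conformal factor, put
\[
\hU_j(z,y)=U_j(z,y/g_0(z)),\qquad H_p=\diag(e^{\hU_j}).
\]
Let $(A^p,\phi^p,\phi_1^p)$ be the fields determined by $(\vp^{\mathbf k},H_p)$ in the unitary frame $e_j=e^{-\hU_j/2}f_j$. They are $O(1/y)$.

\begin{definition}[\cite{HM1,HM2}]
A solution satisfies the \emph{generalized Nahm pole boundary condition} if, near each $(p,0)$ and in some gauge,
\[
(A,\phi,\phi_1)=(A^p,\phi^p,\phi_1^p)+O(y^{-1+\ep})
\]
for some $\mathbf k=\mathbf k(p)$ and some $\ep\in(0,1)$. Points with $\mathbf k(p)\neq0$ are the \emph{knots}.
\end{definition}

\subsection{The Boundary Condition for the Hermitian Metric}

Given an effective triple, let $F_j$ be the subbundle generically spanned by $L,\dots,\vp^{j-1}L$. Then $\vp$ induces nonzero maps
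\[
\alpha_j:F_j/F_{j-1}\to(F_{j+1}/F_j)\otimes K_\Si.
\]
Let $k_j$ be the order of vanishing of $\alpha_j$ at $p$. Near $p$ there is a holomorphic frame $f_j$ of determinant one, adapted to the flag, in which $\vp_z-\vp_z^{\mathbf k}$ is upper triangular. We use such a frame to regard $H_p$ as a metric on $\ME$. By \eqref{gapU}, a bounded upper triangular matrix has bounded $H_p$-norm, and a strictly upper triangular one has norm $O(y)$.

The next statement is local, and versions of it appear in \cite{HM1,HM2}. We include a proof to show that nothing is needed at infinity.

\begin{proposition}\label{bc}
A unimodular solution $H$ on $(\ME,\vp)$ satisfies the generalized Nahm pole boundary condition if and only if there is an effective triple $(\ME,\vp,L)$ such that $d(H,H_p)=O(y^\ep)$ near each $(p,0)$, for some $\ep>0$. The line $L$ is unique, and the charges $k_j(p)$ are the orders of vanishing of the $\alpha_j$.
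\end{proposition}

\begin{proof}
Assume the boundary condition, and work in the given unitary frame $e_i$. Fix $j$ and put $\kappa_i=e^{(\hU_i-\hU_j)/2}$. The section $s_j=e^{\hU_j/2}\sum_i\zeta_ie_i$ is parallel if
\[
\zeta_i(y)=\delta_{ij}+\int_{y_i}^y\frac{\kappa_i(y)}{\kappa_i(y')}(\Theta\zeta)_i(y')\,dy',
\]
where $\Theta=O(y^{-1+\ep})$ is the error in the parallel transport operator. Take $y_i=0$ for $i\geq j$, and take $y_i$ to be a small positive constant for $i<j$. By \eqref{gapU}, the kernel is at most $C$ in the first case and $Cy/y'$ in the second, uniformly in $z$. A contraction argument gives parallel sections, continuous in $z$, with
\begin{equation}\label{lev}
s_j=e^{\hU_j/2}(e_j+O(y^\ep)).
\end{equation}
They form a continuous frame of $\ME$ of determinant one. The line $L$ spanned by $s_1$ consists of the parallel sections of fastest decay, so it is globally defined.

To see that $L$ is holomorphic, consider $\omega=e^{\hU_1/2}e_1$, which is holomorphic for the model. By \eqref{gapU} and \eqref{lev},
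\[
\omega=(1+O(y^\ep))s_1+\sum_{j>1}O(y^{1+\ep})s_j,\qquad
\nabla_{\bar z}\omega=O(y^{-1+\ep})s_1+\sum_{j>1}O(y^\ep)s_j.
\]
For a fixed metric on $\ME$, therefore, $\omega\to s_1$ and $\omega\wedge\nabla_{\bar z}\omega\to0$ uniformly as $y\to0$. So $L$ is holomorphic.

The parallel section $\vp_zs_j-z^{k_j}s_{j+1}$ has norm $O(y^\ep e^{\hU_{j+1}/2})$, so it lies in the span of $s_1,\dots,s_j$. It follows that the triple is effective, that this span is $F_j$, and that $\alpha_j$ vanishes to order $k_j$. It also follows that an adapted holomorphic frame has the form $f_j=\gamma s_j+\sum_{i<j}O(1)s_i$ with $\gamma^n=1$. Then $e^{-\hU_j/2}f_j=\gamma e_j+O(y^\ep)$, which gives $d(H,H_p)=O(y^\ep)$.

Conversely, suppose $d(H,H_p)=O(y^\ep)$. Rescale a ball of radius comparable to $y_0$ about $(z_0,y_0)$ to unit size, and use the frame $e^{-\hU_j(z_0,y_0)/2}f_j$. Then $H_p^{\pm1}$ and the rescaled Higgs field are uniformly bounded with all their derivatives. By fact (c) and interpolation, $H-H_p=O(y_0^{\ep/2})$ in $C^1$ on a smaller ball. In the $H$-unitary frame $(H_p^{-1}H)^{-1/2}e_j$, the fields of $H$ thus differ from those of $(\vp,H_p)$ by $O(y^{-1+\ep/2})$. The latter differ from the model by $O(1)$.
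\end{proof}

\subsection{Model Metrics at Infinity}

Given an admissible filtration, choose a smooth splitting $\ME\cong\bigoplus Q_j$ and metrics $h_j$ on the $Q_j$. Put
\[
H_\MW=\bigoplus_je^{\mu_jy^2+c_jy}h_j.
\]
The norm on $\Hom(Q_j,Q_i)$ tends to zero for $i<j$. Hence different choices give metrics at bounded distance as $y\to\infty$. The growth rates of vectors in $\ME$ with respect to $H_\MW$ determine $\MW$.

\section{Existence of Solutions}

\subsection{Barriers}

\begin{lemma}\label{barrier}
Let $\widehat H$ be a smooth metric over $\Si\times I$, where $I$ is an open interval. Let $\beta\geq0$ be continuous with $-\Delta\beta\geq|\Omega(\widehat H)|$. Then there is a solution $H$ with $d(H,\widehat H)\leq\beta$, and it is unimodular if $\widehat H$ is.
\end{lemma}

\begin{proof}
On each compact subinterval, solve the Dirichlet problem with boundary values $\widehat H$. By \eqref{sub}, $d(H,\widehat H)-\beta$ is subharmonic, and it is nonpositive on the boundary. Exhaust $I$ and use fact (c) to pass to a limit.
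\end{proof}

\subsection{Approximate Solutions}

\begin{lemma}\label{H0}
For each effective triple there is a unimodular metric $H_0$ near $y=0$ with $|\Omega(H_0)|=O(1/y)$, and with $d(H_0,H_p)=O(y)$ near each $(p,0)$.
\end{lemma}

\begin{proof}
We first check that $|\Omega(H_p)|=O(1/y)$. By \eqref{model}, the terms in which $g_0$ is differentiated are $O(1/R)$. The terms containing $\vp_z-\vp_z^{\mathbf k}$ are $O(1/y)$, since this difference is bounded and $|\vp_z^{\mathbf k}|=O(1/y)$. The remaining terms cancel by the model equation.

Now consider two charts on an overlap away from the knots. The transition matrix between their frames is upper triangular. The leading terms of the metrics induced on $F_j/F_{j-1}$ agree, since they are determined by \eqref{lead} and unimodularity. By \eqref{model}, the matrix of $H_{p'}$ in the unitary frame of $H_p$ is therefore smooth up to $y=0$ and equal to the identity there. A perturbation of this form changes $\Omega$ by $O(1/y)$.

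Choose a partition of unity for which only one chart is used near each knot. Patch the $H_p$, and rescale to make the determinant one.
\end{proof}

\begin{lemma}\label{Hinf}
For each normalized admissible filtration of an $SL(n,\mathbb C)$ Higgs bundle, there is a unimodular metric $H_\infty$ for large $y$ with $|\Omega(H_\infty)|=O(y^{-2})$ and $d(H_\infty,H_\MW)=O(\log y)$.
\end{lemma}

\begin{proof}
Refine $\MW$ by Jordan--H\"older filtrations of the $Q_j$, so that the successive quotients $S_1,\dots,S_l$ are stable. Write $(\mu_a,c_a)$ for the weight inherited by $S_a$, and choose $h_a$ with $\MK(h_a)=2\mu_a$. In a smooth splitting, set
\[
H_\infty=\bigoplus_ay^{4a}e^{\mu_ay^2+c_ay}h_a.
\]
The holomorphic structure and the Higgs field are block upper triangular and independent of $y$. Their entries above the diagonal, and the covariant derivatives of these entries along $\Si$, have norm $O(y^{-2})$. Thus $\MK(H_\infty)=\bigoplus2\mu_a+O(y^{-2})$, while $\pa_y\xi=\bigoplus(2\mu_a-4ay^{-2})$.

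The metric $\prod\det h_a$ on the trivial bundle $\det\ME$ is flat, hence constant. So $\det H_\infty$ is a constant times a power of $y$. Rescaling to determinant one preserves both estimates.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Given an effective triple and a normalized admissible filtration, there is a solution with the generalized Nahm pole boundary condition, with this triple, and with $d(H,H_\MW)=O(\log y)$ as $y\to\infty$.
\end{proposition}

\begin{proof}
Patch $H_0$ and $H_\infty$ to a unimodular metric $\widehat H$. Then $|\Omega(\widehat H)|\leq C/(y(1+y))$. The function
\[
\beta=C\big((1+y)\log(1+y)-y\log y\big)
\]
satisfies $-\beta''=C/(y(1+y))$. It is $O(y^{1/2})$ at zero and $O(\log y)$ at infinity. Apply Lemma \ref{barrier} and Proposition \ref{bc}.
\end{proof}

\section{Uniqueness and Asymptotics}

\begin{proposition}\label{uniq}
Let $H,H'$ be solutions on $\Si\times\RP$ with $d(H,H')\to0$ uniformly as $y\to0$. Then $\av{d(H,H')}$ is convex and nondecreasing. If it is $o(y)$ at infinity, then $H=H'$.
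\end{proposition}

\begin{proof}
The mean is convex by \eqref{sub}, is nonnegative, and vanishes at $y=0$.
\end{proof}

To prove Theorem \ref{main} we must therefore show that every subexponential solution is within mean distance $o(y)$ of some $H_\MW$.

Call a Higgs bundle \emph{regular} if $\vp$ has a cyclic vector in the generic fibre. This holds for effective triples, and it passes to invariant subbundles and quotients. The invariant subspaces of a cyclic operator are the kernels of the monic factors of its characteristic polynomial, so there are finitely many.

\subsection{Potential Theory on a Branched Cover}

Let $\rho:\tSi\to\Si$ be a branched cover, possibly disconnected, with the pulled-back metric. Write $\|\cdot\|$ for the $L^1$ norm on a slice. Take the mean $\av u$ separately on each component, and put $u^\circ=u-\av u$.

Let $\MH(\tSi)$ be the space of continuous harmonic functions on $\tSi\times[0,\infty)$ with $v(\cdot,0)=0$ and $\av v=0$. These are the everywhere convergent series $\sum a_i\sinh(\nu_iy)\psi_i$, where the $\psi_i$ are eigenfunctions with eigenvalues $\nu_i^2>0$. If $v\neq0$, then $\|v(y)\|$ grows at least exponentially.

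\begin{lemma}\label{green}
Let $1\leq T\leq\infty$. Let $u$ be smooth on $\tSi\times(0,T)$ and continuous up to the boundary, with $u(\cdot,0)=0$. Put
\[
q(y)=\min(1,y,T-y)\|\Delta u(y)\|,\qquad I(y)=\int_0^Te^{-\delta|y-y'|}q(y')\,dy'.
\]
There are constants $C,\delta>0$, depending only on $\tSi$, for which the following hold.

(a) If $T<\infty$ and $v\in\MH(\tSi)$, then $\|(u^\circ-v)(y)\|\leq C\|(u^\circ-v)(T)\|+CI(y)$.

(b) If $T=\infty$ and $\int_0^Yq$ has at most polynomial growth, there is $v\in\MH(\tSi)$ with
\[
\|(u^\circ-v)(y)\|\leq CI(y),\qquad
\|\pa_y(u^\circ-v)(y)\|\leq C\int_0^\infty e^{-\delta|y-y'|}\|\Delta u(y')\|\,dy'.
\]
\end{lemma}

\begin{proof}
The metric on $\tSi$ is conical, hence bi-Lipschitz to a smooth one. So $\Lambda=\sqrt{-\Delta_{\tSi}}$ has discrete spectrum, and $\MP_s=e^{-s\Lambda}$ is a contraction on $L^1$ which maps $L^1$ to $L^\infty$ for $s>0$. On functions of mean zero, the spectral gap then gives $\|\MP_s\|_{L^1\to L^1}\leq Ce^{-\delta s}$.

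On these functions, the Dirichlet Green operator of $\Lambda^2-\pa_y^2$ is
\[
G(y,y')=\tfrac12\Lambda^{-1}\MP_{|y-y'|}\big(1-\MP_{2\min(y,y')}\big)\big(1-\MP_{2T-2\max(y,y')}\big)(1-\MP_{2T})^{-1},
\]
with $\MP_\infty=0$. Since $\Lambda^{-1}(1-\MP_s)=\int_0^s\MP_{s'}\,ds'$, the operator norms on $L^1$ satisfy
\[
\|G(y,y')\|\leq Ce^{-\delta|y-y'|}\min(1,y',T-y'),\qquad\|\pa_yG(y,y')\|\leq Ce^{-\delta|y-y'|}.
\]
Each Fourier coefficient of $u^\circ+\int G(\Delta u)^\circ\,dy'$ is a multiple of $\sinh(\nu_iy)$. If $T=\infty$, this function is the required $v$. If $T<\infty$, its difference with $v$ is obtained from $(u^\circ-v)(T)$ by applying the uniformly bounded operator $\MP_{T-y}(1-\MP_{2y})(1-\MP_{2T})^{-1}$.
\end{proof}

\subsection{A Gap in the Growth of Solutions}

\begin{proposition}\label{dich}
Let $H$ be a solution, defined for large $y$, on a regular Higgs bundle, and let $h$ be a fixed metric. Either $\sup_\Si|\xi|=O(y)$, or $\av{d(H,h)}\geq e^{\delta y}$ for some $\delta>0$ and all large $y$. If $\vp$ is nilpotent and $H$ is unimodular, the first alternative holds.
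\end{proposition}

\begin{proof}
After a translation, $H$ is smooth on $y\geq0$, and $\vp$ is bounded by Lemma \ref{KO}. We may take $h=H(0)$. Choose a connected branched cover on which the characteristic polynomial $P_\vp$ splits into linear factors. For each monic factor $P$, let $V_P\subset\rho^*\ME$ be the subbundle generically equal to $\ker P(\vp)$. Let $u_P$ and $B_P$ be the quantities in \eqref{CW} for $V_P$.

The first term on the right of \eqref{CW} is integrable and independent of $y$. Therefore
\begin{equation}\label{meanu}
\av{u_P}''=\text{const}+\av{|B_P|^2}.
\end{equation}
In particular $\av{u_P}\geq-C(1+y^2)$ for every $P$, and $\av{u_{P_\vp}}$ is a quadratic polynomial.

If $P_\vp=PP'$, then $P'(\vp)$ induces a generically invertible map
\[
\rho^*\ME/V_{P'}\to V_P\otimes\rho^*K_\Si^{\deg P'}
\]
of bounded $H$-norm. Let $\sigma$ be its determinant. Then
\[
u_P+u_{P'}-u_{P_\vp}\leq C-\log|\sigma|_h^2,
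\]
and the right side is integrable. So $\av{u_P}=O(y^2)$. By \eqref{meanu},
\begin{equation}\label{mass}
\int_0^Y\av{|B_P|^2}\,dy=O(Y),\qquad\av{u_P}'(Y)=O(Y),\qquad\int_0^Y\|\Delta u_P\|\,dy=O(Y).
\end{equation}

Lemma \ref{green} now gives $v_P\in\MH(\tSi)$ with
\[
\|u_P^\circ-v_P\|=O(y),\qquad\int_0^Y\|\pa_y(u_P^\circ-v_P)\|\,dy=O(Y).
\]
If some $v_P\neq0$, the second alternative holds, because $|u_P|\leq\rk\ME\cdot d(H,h)$.

Otherwise, choose a full flag of subbundles $V_{P_j}$. In a unitary frame adapted to it, the diagonal entries of $\xi$ are $\pa_y(u_{P_j}-u_{P_{j-1}})$, and the other entries are bounded by $\sum|B_{P_j}|$. Thus $\int_0^Y\av{|\xi|}\,dy=O(Y^2)$. Since $|\xi|$ is subharmonic, its mean is convex and hence $O(y)$. The mean value inequality then gives $\sup_\Si|\xi|=O(y)$.

Finally, let $\vp$ be nilpotent and $H$ unimodular. Write $V_j,u_j$ for the objects attached to $P=\lambda^j$, so that $u_0=u_n=0$. The nonzero maps $V_{j+1}/V_j\to(V_j/V_{j-1})\otimes K_\Si$ have bounded norm. Hence $2u_j-u_{j-1}-u_{j+1}\leq\ell$ for a fixed integrable function $\ell\geq0$ on $\Si$, and this implies $u_j\leq C\ell$. Since $\av{u_j}=O(y^2)$, we get $\|u_j\|=O(y^2)$. So all the $v_P$ vanish.
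\end{proof}

\subsection{Splitting at Infinity}

In this subsection $H$ is a solution on a regular Higgs bundle with $\sup_\Si|\xi|=O(y)$. Put
\[
N=\av{|\xi_0|^2}^{1/2},\qquad E(Y)=\int_{\Si\times[Y-2,Y+2]}|\bD\xi_0|^2.
\]
By \eqref{B1}, $(NN')'=\av{|\bD\xi_0|^2}\geq(N')^2$ where $N>0$, so $N$ is convex. Therefore either $N$ is bounded and nonincreasing, or $N'$ tends to a finite positive limit.

\begin{lemma}\label{epsreg}
If $N$ is bounded, then $\eta$ is bounded and $\bD\xi_0\to0$ uniformly as $y\to\infty$. If $N$ is unbounded, then $E=o(N)$ and $\sup_\Si|\bD\xi_0|=o(N^2)$.
\end{lemma}

\begin{proof}
Up to a constant, $E(Y)$ is the increment of $(N^2)'$ over $[Y-2,Y+2]$. It tends to zero in the first case, and it is $o(Y)+O(1)=o(N)$ in the second. By the remark after Lemma \ref{KO}, $\int\eta^2\leq C(1+E)$ on this slab.

We use the standard point-picking argument. Let $\varrho$ be the distance to the boundary of the slab, let $x$ maximize $\varrho^2\eta$, and put $M=\eta(x)$. If $\varrho(x)^2M>4$, then $\eta\leq4M$ on the ball of radius $M^{-1/2}$ about $x$. By \eqref{B2} and the mean value inequality on that ball,
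\[
M^2\leq CM^{3/2}\int\eta^2.
\]
In either case we obtain $\eta\leq C(1+E)^2$ on $\Si\times[Y-1,Y+1]$. This proves the claim for unbounded $N$. For bounded $N$ it shows that $\eta$ is bounded, and the second inequality in \eqref{B2} then gives $|\bD\xi_0|\leq CE^{1/2}$.
\end{proof}

\begin{proposition}\label{split}
Suppose that $N$ does not tend to zero. Then there are a nonzero proper invariant subbundle $W$, with quotient $Q$, and constants $y_1$ and $\delta>0$ such that, on $y\geq y_1$:

(a) every fixed $w\in\Hom(Q,W)$ satisfies $\pa_y|w|\leq-\delta N|w|$;

(b) $d(H,H_W\oplus H_Q)$ is bounded, for a fixed smooth splitting of $\ME$;

(c) the second fundamental form $B$ of $W$ is square integrable.
\end{proposition}

\begin{proof}
\emph{Step 1: the eigenvalues of $\xi_0$.} Let $\lambda_1\leq\lambda_2\leq\cdots$ be these eigenvalues. They are Lipschitz, with $|d\lambda_i|\leq|\bD\xi_0|$. On a unit slab, the oscillation of a function is controlled by the Riesz potential of its gradient. Splitting that potential at a radius $s\leq1$ gives
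\[
\operatorname{osc}\lambda_i\leq C\big(s\sup|\bD\xi_0|+s^{-1/2}E^{1/2}\big).
\]
With $s=\min(1,1/N)$, this is $o(N)$ by Lemma \ref{epsreg}.

The mean of the sum of the $k$ largest eigenvalues is convex in $y$ and is $O(N)$. So its ratio to $N$ converges. It follows that $\lambda_i/N\to\gamma_i$ uniformly, where $\sum\gamma_i=0$ and $\sum\gamma_i^2=1$. Choose $r$ with $\gamma_r<\gamma_{r+1}$, and let $\Pi$ be the spectral projection for the lowest $r$ eigenvalues. Then
\[
|\nabla_y\Pi|\leq C|\bD\xi_0|/N=o(N).
\]

\emph{Step 2: the subbundle.} Parallel sections solve $\nabla_ys=\frac12\xi s$. After multiplying them by a common scalar function, we may replace $\xi$ by $\xi_0-\frac12(\gamma_r+\gamma_{r+1})N$. Use the variable $\int N\,dy$, and a unitary frame in which $\Pi$ is constant and the diagonal blocks of the connection $\nabla_y$ vanish. The equation over each $x\in\Si$ is then a perturbation of a block diagonal system whose first block is uniformly negative definite and whose second is uniformly positive definite. The perturbation tends to zero uniformly in $x$.

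Exponential dichotomies persist under small perturbations, with nearby projections and uniform constants \cite[Lecture 4]{Co}. So the bounded solutions form an $r$-dimensional subspace $W_x\subset\ME_x$, and the orthogonal projection $\pi$ onto it satisfies $|\pi-\Pi|\to0$ uniformly. Since the constants are uniform, $W=\bigcup W_x$ is closed, and so it is a continuous subbundle.

As $\vp$ is parallel and bounded, it preserves $W$. Away from a finite subset of $\Si$, the invariant subspaces of dimension $r$ form finitely many disjoint local holomorphic families. By continuity $W$ is locally one of them. Thus $W$ is holomorphic off a finite set, and hence everywhere.

\emph{Step 3: the estimates.} The logarithmic $y$-derivatives of $H_W$ and $H_Q$ are $\pi\xi\pi$ and $\pi^\perp\xi\pi^\perp$. Since $|\pi-\Pi|\to0$, their spectra are separated by at least $(\gamma_{r+1}-\gamma_r-o(1))N$. This gives (a).

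Let $\pi_1=\pi(y_1)$, extended to be independent of $y$, and let $w=\pi-\pi_1$. This is a section of $\Hom(Q,W)$ with $\pa_yw=\pi\xi_0\pi^\perp=O(N)$. By (a), $\pa_y|w|\leq-\delta N|w|+CN$, so $w$ is bounded. In the splitting defined by $\pi_1$, the metric $H$ is the pullback of $H_W\oplus H_Q$ by $1+w$. This gives (b).

For (c), let $\chi(y)$ decrease linearly from $1$ at $y_1$ to $0$ at $y_1+T$. Pair the equation $\DD^*B=0$ with $\chi^2w$, which vanishes at both ends. Since $\DD w=B-\DD\pi_1$, the Cauchy--Schwarz inequality gives
\[
\int\chi^2|B|^2\leq C\int\chi^2|\DD\pi_1|^2+C\int(\chi')^2|w|^2.
\]
By (a), $|\DD\pi_1|$ decays exponentially. The last term is $O(1/T)$. Let $T\to\infty$.
\end{proof}

\begin{proposition}\label{ends}
There is an admissible filtration $\MW$ with $\av{d(H,H_\MW)}=o(y)$. It has $m=1$ if $N\to0$ and $m>1$ otherwise. If $N$ is unbounded, its slopes are not all equal.
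\end{proposition}

\begin{proof}
We use induction on the rank. Suppose first that $N\to0$, as is the case in rank one. Let $\mu$ be the slope of $\ME$. By \eqref{CW}, there is a function $\psi$ on $\Si$ such that $\log\det(h^{-1}H)-y^2\deg\ME-\psi$ is harmonic. It has polynomial growth, so it is linear in $y$ up to a bounded error. Also $\xi_0\to0$ uniformly, since $|\xi_0|$ is subharmonic. Hence, for some $c$,
\[
d(H,e^{\mu y^2+cy}h)=o(y).
\]
For an invariant subbundle $V$ we then have $\av{u_V}=\mu y^2\rk V+O(y)$, whereas $\av{u_V}''\geq2\deg V$ by \eqref{CW}. So $\deg V\leq\mu\rk V$, and $\ME$ is semistable. The filtration with one step has the required property.

Otherwise, let $W$ be given by Proposition \ref{split}. Let $\beta$ be the Dirichlet Green potential of $|B|^2$ on $y>y_1$. By (c) and dominated convergence,
\[
\av\beta(y)=\int_{y_1}^\infty\min(y-y_1,y'-y_1)\av{|B|^2}(y')\,dy'=o(y).
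\]
In particular $\beta$ is finite, and so it is smooth in the interior. By \eqref{GC} and Lemma \ref{barrier}, there are solutions on $W$ and $Q$ within distance $\beta$ of $H_W$ and $H_Q$. Their mean distance from a fixed metric is $O(y^2)$, so they satisfy the first alternative of Proposition \ref{dich}. By induction, $H_W$ and $H_Q$ are within mean distance $o(y)$ of the models of admissible filtrations of $W$ and $Q$.

Let $(\mu',c')$ be the largest weight on $W$ and $(\mu'',c'')$ the smallest weight on $Q$. The function
\[
\log\sup_{w\in\Hom(Q,W)_x}\big(|w|^2_{H(y)}/|w|^2_{H(y_1)}\big)
\]
has mean $(\mu'-\mu'')y^2+(c'-c'')y+o(y)$. By (a), it is at most $-2\delta\int_{y_1}^yN$. Hence $(\mu',c')<(\mu'',c'')$, and $\mu'<\mu''$ if $N$ is unbounded. The two filtrations therefore combine to an admissible filtration of $\ME$, and (b) gives the required estimate.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

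Let $H$ be a subexponential solution. Proposition \ref{bc} provides its effective triple. Since $d(H(y),H(1))\leq\int_1^y|\xi|$, Proposition \ref{dich} gives $\sup_\Si|\xi|=O(y)$. Proposition \ref{ends} then provides $\MW$, which is normalized because $\det H=1$.

By Proposition \ref{uniq}, $H$ is the solution constructed in Proposition \ref{exist} from $(\ME,\vp,L,\MW)$. This gives \eqref{rates}, which in turn shows that $H$ determines $\MW$. Conversely, every solution in Proposition \ref{exist} is subexponential by Proposition \ref{dich}. This proves (i).

If $\xi$ is bounded, then \eqref{rates} forces all $\mu_j$ to vanish. If all $\mu_j$ vanish, then $N$ is bounded by Proposition \ref{ends}, and so is the subharmonic function $|\xi|$. This proves (ii).

For (iii), a flat limit gives $N\to0$ and hence $m=1$. Conversely, if $m=1$ then $N\to0$, so $\phi_1\to0$. By Lemmas \ref{KO} and \ref{epsreg}, the fields $\phi$, $\nabla_A\phi$ and $F_A$ are bounded. By Uhlenbeck compactness \cite{U} and elliptic regularity, every sequence of slabs going to infinity has a subsequence on which the fields converge smoothly, modulo gauge, to a solution with $\phi_1=0$. Such a solution is pulled back from a solution of Hitchin's equations. Its Higgs bundle $\ME_\infty$ is polystable, and is a limit of Higgs structures isomorphic to $(\ME,\vp)$.

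It remains to identify $\ME_\infty$. We recall the standard argument that a semistable limit of this kind has the same graded object as $\ME$. Choose a stable Higgs subbundle $S_1\subset\ME$ of degree zero. Its inclusions into the terms of the sequence, normalized in $L^2$, subconverge smoothly to a nonzero morphism $S_1\to\ME_\infty$. This is an embedding of subbundles, since $S_1$ is stable and $\ME_\infty$ is semistable of the same slope. The quotients then converge, and induction on the rank applies.

Thus $\ME_\infty\cong\gr(\ME,\vp)$. The solution of Hitchin's equations on this bundle is unique up to gauge, so the limit does not depend on the subsequence.\qed

\section{Solutions of Exponential Growth}

Part (i) of Theorem \ref{main2} is contained in Proposition \ref{dich}. From now on $S$ is reduced, so $\vp$ generically has distinct eigenvalues.

\subsection{Reduction to a Dirichlet Problem}

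An automorphism of an effective triple is a scalar, since it acts on $L$ by a constant and commutes with $\vp$. So $\MM$ is a set of metrics on $\ME$. Fix a unimodular metric $h$. Let $\MM_h$ be the set of unimodular solutions on $\Si\times\RP$ which extend continuously to $y=0$ with value $h$.

Each element of $\MM$ is at bounded distance, as $y\to\infty$, from exactly one element of $\MM_h$, and conversely. To see this, patch the given solution to $h$, respectively $H_0$, near $y=0$. The error is $O(1/y)$ and vanishes for large $y$. So Lemma \ref{barrier} applies with a bounded barrier which is $O(y^{1/2})$ at zero, and Proposition \ref{uniq} gives uniqueness. By Proposition \ref{dich}, this bijection preserves subexponential growth. We may therefore work with $\MM_h$.

\subsection{The Harmonic Function of a Solution}

Let $\mathcal N\subset\rho^*\ME$ be the eigenline bundle over $\tS$. For a metric $H$, put
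\[
u=\log(H_{\mathcal N}/h_{\mathcal N}),\qquad t=\av u.
\]
For each $y$, the function $t(y)$ is locally constant on $\tS$.

\begin{lemma}\label{abel}
Let $2\leq T\leq\infty$. Consider unimodular solutions on $\Si\times(0,T)$, continuous up to the boundary, with $H(0)=h$, and with $|\vp|_{H(T)}=|\vp|_h$ if $T<\infty$. There are $\ell\in L^1(\Si)$ and $C$, independent of $T$, such that any two of these solutions satisfy
\begin{equation}\label{dist}
|\rho_*u|\leq\ell,\qquad\Big|d(H,H')-\max_{\rho^{-1}(x)}|u-u'|\Big|\leq\ell
\end{equation}
at almost every $x\in\Si$, and such that for each unit interval $J\subset[0,T]$,
\begin{equation}\label{unit}
\int_J\min(1,y,T-y)\|\Delta u\|\,dy\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{KO} bounds $\vp$ uniformly. Let $D$ be the norm of the discriminant of $\vp$. The eigenprojections are Lagrange polynomials in $\vp$, so their norms are at most $CD^{-1/2}$. Hence each of $H,H',h$ is within distance $C(1+|\log D|)$ of the orthogonal sum of its restrictions to the eigenlines. This gives \eqref{dist}.

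The function $b(y)=\int_{\tS}u$ is therefore bounded, and \eqref{CW} gives $\|\Delta u\|\leq b''+C$. Integrate this against the tent function whose support is the unit neighbourhood of $J$ in $[0,T]$. The integral of $b''$ against it is a bounded combination of three values of $b$. This gives \eqref{unit}.
\end{proof}

For $H\in\MM_h$, Lemma \ref{green} and \eqref{unit} give a unique $v\in\MH(\tS)$ with
\begin{equation}\label{uv}
\|u-t-v\|\leq C\quad\text{for all }y,
\end{equation}
where $C$ does not depend on $H$. By \eqref{dist}, $\rho_*t$ is uniformly bounded. So $\rho_*v$ is bounded in $L^1$ and must vanish, that is, $v\in\MH_0$.

This defines the map in Theorem \ref{main2}. It does not depend on $h$, since $v$ is determined by $u$ modulo functions of polynomial growth. As $|t''|\leq C\|\Delta u\|$, we have $t=O(y^2)$. By \eqref{dist} and Proposition \ref{dich}, $v=0$ exactly when $H$ is subexponential.

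Let $\tau=t-\frac1n\rho_*t$. If $H$ and $H'$ have the same $v$, then \eqref{dist} and \eqref{uv} give
\begin{equation}\label{rough}
\Big|\av{d(H,H')}-\max_{\tS}|\tau-\tau'|\Big|\leq C_0
\end{equation}
with a uniform constant $C_0$.

We also need a compactness statement. Fix $v$ and $Y\geq1$. Consider a sequence of solutions as in Lemma \ref{abel}, with $T\to\infty$ or $T=\infty$, which satisfy \eqref{uv} and have $\tau(Y)$ bounded. By \eqref{unit} and $t(0)=0$, the functions $t$ are locally uniformly bounded. By \eqref{dist}, so are the means $\av{d(H,h)}$. By \eqref{sub} and the mean value inequality, $d(H,h)$ is locally uniformly bounded for $y>0$, and the maximum principle gives $d(H,h)\leq Cy$ for $y\leq1$. By fact (c), a subsequence converges to an element of $\MM_h$ with harmonic function $v$.

\subsection{Existence}

\begin{proposition}\label{surj}
Let $v\in\MH_0$ and $Y\geq1$, and let $\tau_0$ be a locally constant function on $\tS$ with $\rho_*\tau_0=0$. There is $H\in\MM_h$ with harmonic function $v$ and $\tau(Y)=\tau_0$.
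\end{proposition}

\begin{proof}
Fix $T\geq Y+1$. Let $a$ range over a large closed ball in the space of locally constant functions with $\rho_*a=0$. Choose a smooth cutoff $\chi$ on $\Si$, vanishing near the zeros of the discriminant, such that $\|(1-\chi)(v(T)+a)\|\leq1$ for all these $a$.

Let $g_a$ be the smooth automorphism of $\ME$ which acts on the eigenlines by $\exp(\frac12\chi(v(T)+a))$. It commutes with $\vp$ and has determinant one. Solve the Dirichlet problem with $H(0)=h$ and $H(T)=g_a^*h$. Then $|\vp|_{H(T)}=|\vp|_h$, so Lemma \ref{abel} applies. Since $u(T)=\chi(v(T)+a)$, Lemma \ref{green}(a) gives \eqref{uv} on $[0,T]$, with a constant independent of $T$, $a$ and $\chi$.

We have $t(0)=0$ and $t(T)=a+O(1)$. By \eqref{unit}, $\tau(Y)$ differs from $Ya/T$ by at most a constant which depends on $T$ but not on the ball. By \eqref{sub}, $\tau(Y)$ is continuous in $a$. If the ball is large enough, Brouwer's theorem gives $a$ with $\tau(Y)=\tau_0$. Let $T\to\infty$ and use the compactness statement above.
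\end{proof}

This completes the proof of Theorem \ref{main2}(ii).

\subsection{The Fibres}

We now prove Theorem \ref{main2}(iii). If $S$ is irreducible, then $\tS$ is connected and $\tau=0$. By \eqref{rough} and Proposition \ref{uniq}, two solutions with the same $v$ coincide.

Let $n=2$ and let $S$ be reducible, so that $\tS$ consists of two copies of $\Si$. Identify $\tau$ with its value on the first copy, and fix a fibre of $\MM_h\to\MH_0$. For distinct $H,H'$ in this fibre, $\av{d(H,H')}$ increases to infinity by Proposition \ref{uniq}. By \eqref{rough}, $\tau'-\tau$ tends to $+\infty$ or to $-\infty$. Write $H\prec H'$ in the first case. This is a total order.

If $\tau-\tau'>2C_0$ at some height, then $\av{d(H,H')}>C_0$ from that height on, and $\tau-\tau'$ cannot vanish again. Hence
\begin{equation}\label{order}
H\preceq H'\quad\Longleftrightarrow\quad\tau(y)\leq\tau'(y)+2C_0\ \text{ for all }y.
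\end{equation}
In particular, the relation $\preceq$ is closed under locally uniform convergence.

For each pair of integers $Y\geq1$ and $\tau_0$, choose a solution as in Proposition \ref{surj}. By \eqref{order}, this countable set is unbounded in both directions and meets the interval between any two distinct elements of the fibre.

Finally, an increasing sequence which is bounded above has $\tau(1)$ bounded, by \eqref{order}. So it has a convergent subsequence in the fibre. Since $\preceq$ is closed, the limit is its least upper bound. The fibre is therefore a complete dense order without endpoints which has a countable dense subset. By Cantor's theorem it is isomorphic to $\mathbb R$.\qed

\end{document}
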